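\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage{natbib}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sens}{\mathrm{sens}}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\title{Evaluating ensemble forecasts for high-impact events using fair Gibbs scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts for high-impact events are usually issued as ensembles. A score for an ensemble is fair if the forecaster does best by drawing the members from the distribution of the outcome. The fair scores in common use are kernel scores, which can be weighted towards an event that is named in advance. However, $d$ hazards can combine in $2^d$ ways, and it is rarely known which combination will matter. This work constructs fair scores outside the kernel framework. We show that every decision problem with a bounded loss, on any outcome space, yields an explicit score that is exactly fair. For $N$ actions, its entropy matches the user's minimal expected loss to within $\varepsilon$ using $O(\varepsilon^{-2}\log^2N)$ members, whatever the dimension. From this we obtain a single fair score that controls exponentially many weighted scores. We then determine the largest penalty that a normalised score can guarantee for every large error in the probability of a compound event. It is $\exp(-\Theta(\sqrt d))$ for kernel scores, however they are transformed or aggregated, and $\Theta(1/d)$ for proper scoring rules in general. The latter rate is attained by a fair score with $O(d^4)$ members, while any polynomial rate requires at least of order $d/\log^3d$ members.
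\end{abstract}

\section{Introduction}\label{sec:intro}

A forecast is valuable because of the decisions it informs, and many of the most consequential decisions concern several hazards occurring together \citep{Zsch}. Forecast systems are selected, and increasingly trained, by minimising a score. An error that the score barely registers is therefore unlikely to be corrected.

\bigskip

Let $\X$ be a measurable outcome space. A scoring rule assigns a loss $S(P,y)$ to a probability measure $P$ on $\X$ and an outcome $y\in\X$. We write $Pf=\int f\dd P$, and $S(P,Q)=\E[S(P,Y)]$ for $Y\sim Q$. The entropy and the divergence of $S$ are
\[
H(P)=S(P,P),\qquad D(P,Q)=S(P,Q)-S(Q,Q).
\]
The rule is proper if $D\ge0$, and strictly proper if in addition $D(P,Q)=0$ only for $P=Q$ \citep{GR}. In practice, $P$ is often available only through a sample, and propriety must then be required of the score that is actually computed \citep{Ferro}.

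\begin{defin}
An \emph{ensemble score} with $m$ members is a bounded measurable function $s:\X^m\times\X\to\R$. It is \emph{(strictly) fair} if
\[
S(P,y)=\E[s(X_1,\dots,X_m,y)],\qquad X_1,\dots,X_m\sim P\text{ independent},
\]
is (strictly) proper with respect to all probability measures on $\X$. The entropy and divergence of this rule are denoted by $H_s$ and $D_s$.
\end{defin}

Applying a proper scoring rule to the empirical distribution of the members does not generally give a fair score. Kernel scores admit a simple correction. For a bounded conditionally negative definite (c.n.d.) kernel $\rho$ and $m\ge2$, the score
\begin{equation}\label{eq:kernel}
s_\rho(x,y)=\frac1m\sum_{i}\rho(x_i,y)-\frac1{2m(m-1)}\sum_{i\ne j}\rho(x_i,x_j)-\frac12\rho(y,y)
\end{equation}
is fair, since its expectation is the kernel score $S_\rho(P,y)$. We write $D_\rho$ for its divergence. The continuous ranked probability score, the energy score and the variogram score are of this type, and such scores are now used to train weather models \citep{Lang}.

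\bigskip

\citet{AGZ} showed how to direct kernel scores towards high-impact events in any dimension. Their threshold-weighted scores transform the arguments of the kernel, and their vertically re-scaled scores multiply it by a weight function. Both are again kernel scores, as are sums of such scores \citep[see also][]{Pic}. In their case study, methods that improved the energy score could worsen the forecast of a compound event, which echoes earlier concerns about the discrimination ability of that score \citep{PT}. This raises two questions. Can a single score guarantee accuracy for all events of interest at once? And can an ensemble be evaluated fairly by the loss that a user actually incurs?

\bigskip

Both questions lead beyond kernel scores, where less is known. \citet{Ferro} characterised a general class of fair scores for binary outcomes. On finite outcome spaces, \citet{FKW} showed that a proper scoring rule has an unbiased version with $m$ members exactly when it is a polynomial of degree at most $m$ in the forecast. We use the following form of this idea, which is the usual tangent construction of proper scoring rules \citep{GR}. Here $x^{i,y}$ is the ensemble $x$ with its $i$th member replaced by $y$.

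\begin{propo}\label{prop:tangent}
Let $h:\X^m\to\R$ be bounded and measurable, and let
\begin{equation}\label{eq:tangent}
s(x,y)=h(x)+\sum_{i=1}^m\{h(x^{i,y})-h(x)\}.
\end{equation}
Then $H_s(P)=\E_P[h(X_1,\dots,X_m)]$, and $s$ is fair if and only if $H_s$ is concave.
\end{propo}

The difficulty is to find polynomials of low degree that are exactly concave and that reflect the user's loss, on a simplex whose dimension is exponentially large or infinite. Results on shape-preserving approximation treat the dimension as fixed \citep[e.g.][]{BPS}. In mechanism design, \citet{DHKN} obtain exact incentives from samples, but they use a random and unbounded number of samples, with a bound on its mean that is polynomial in the number of alternatives. \citet{AMMS} study evaluation against large classes of events when many outcomes from the same distribution are available, whereas a forecast is verified against only one.

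\bigskip

In the following section, we introduce fair Gibbs scores and state the main result, Theorem \ref{thm:main}. It gives an explicit fair score for any bounded loss, with an ensemble size that does not depend on the outcome space and is polylogarithmic in the number of actions. To our knowledge, no such construction was previously available. Section \ref{sec:many} uses it to build one score that controls a large family of weight functions. Section \ref{sec:compound} shows that this score has the optimal order of sensitivity to compound events, and that every kernel score falls short by a factor exponential in $\sqrt d$. Section \ref{sec:disc} contains a discussion, and all proofs are given in the appendix.

\section{Making fair scores from loss functions}\label{sec:gibbs}

\subsection{Definitions and properties}

Consider a user who chooses an action $a$ from a measurable space $\A$ and incurs a jointly measurable loss $L(a,y)\in[0,1]$. A probability measure in either argument of $L$ denotes integration. Scoring a forecast by the loss of its best action gives a proper scoring rule, and every proper scoring rule with values in $[0,1]$ arises in this way \citep{Dawid}. We start from the familiar version in which the best action is replaced by exponential weights \citep[e.g.][]{Catoni,DHKN}.

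\begin{defin}
Let $\omega$ be a probability measure on $\A$ and let $\beta\ge1$. Set
\[
\pi_P(\mathrm da)\propto e^{-\beta L(a,P)}\omega(\mathrm da),\qquad H_\beta(P)=-\frac1\beta\log\int e^{-\beta L(a,P)}\omega(\mathrm da).
\]
The \emph{Gibbs score} is $G_\beta(P,y)=L(\pi_P,y)+\beta^{-1}\KL(\pi_P\|\omega)$, where $\KL$ is the Kullback--Leibler divergence.
\end{defin}

The Gibbs variational principle states that
\begin{equation}\label{eq:var}
H_\beta(P)=\min_\pi\{L(\pi,P)+\beta^{-1}\KL(\pi\|\omega)\},
\end{equation}
with the minimum attained at $\pi_P$. Hence $G_\beta$ is proper, has entropy $H_\beta$, and takes values in $[0,2]$. It is not in general a polynomial in $P$, so it cannot be estimated without bias from a fixed number of members. Nonetheless, there is an exactly fair score close to it.

\begin{defin}\label{def:fair}
Let $m=n+2$ and $\tau=\beta/n$. For $x\in\X^m$, let $P_x$ be the empirical distribution of $x_1,\dots,x_n$, and write $\pi_x=\pi_{P_x}$. Set
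\[
u(a,z)=\frac{1-e^{-\tau L(a,z)}}{\tau}\in[0,1],\qquad \kappa_x(z,z')=\int u(a,z)u(a,z')\,\pi_x(\mathrm da).
\]
The \emph{fair Gibbs score} is the score in Equation \ref{eq:tangent} with
\begin{equation}\label{eq:h}
h(x)=H_\beta(P_x)-\frac{100\beta^3}{n^2}\cdot\frac1{2-\kappa_x(x_{n+1},x_{n+2})}.
\end{equation}
\end{defin}

\begin{theorem}\label{thm:main}
For any $\X$, $\A$, $L$ and $\omega$, and any $\beta\ge1$ and $n\ge100\beta^2$, the fair Gibbs score $s$ is fair. Moreover, for all $P$, $x$ and $y$,
\begin{equation}\label{eq:approx}
H_\beta(P)-\frac{2\beta}n\le H_s(P)\le H_\beta(P),\qquad |s(x,y)-G_\beta(P_x,y)|\le\frac{3\beta}n+\frac{50\beta^4}{n^2}.
\end{equation}
\end{theorem}

The first term in Equation \ref{eq:h} does not give a fair score by itself, as an example in the appendix shows. Its expectation can have the wrong curvature in directions that change the products of the losses of different actions. The second term adds curvature in these directions, through a kernel that the ensemble itself selects. This selection gives the forecaster a further opportunity to hedge. The main step of the proof shows that the curvature already present in the two terms is enough to remove that opportunity too.

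\begin{remark}\label{rem:strict}
Adding any positive multiple of a strictly fair score makes $s$ strictly fair. On a finite set, one can use Equation \ref{eq:kernel} with $\rho(z,z')=\one\{z\ne z'\}$. On $\R^d$, one can use the inverse multiquadric score of \citet{AGZ}. Averaging $s$ over the orderings of the members makes it symmetric without changing its expectation.
\end{remark}

\subsection{Ensemble size}

With $N$ actions, the fair Gibbs score can be computed in $O(mN)$ operations, and it reproduces the user's loss to any desired accuracy.

\begin{coro}\label{cor:finite}
Suppose there are $N\ge2$ actions. Let $\omega$ be uniform, $\varepsilon\in(0,1]$ and $\beta=2\varepsilon^{-1}\log N$. If $m\ge400\varepsilon^{-2}\log^2N+2$, then the fair Gibbs score is fair, takes values in $[-1,2]$, and satisfies
\begin{equation}\label{eq:bayes}
|H_s(P)-\min_aL(a,P)|\le\varepsilon\qquad\text{for all }P.
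\end{equation}
If $m\ge400\varepsilon^{-5/2}\log^2N+2$, then also $|s(x,y)-L(\pi_x,y)|\le\varepsilon$ for all $x$ and $y$.
\end{coro}

In the second case the score is, up to $\varepsilon$, the realised loss of a user who acts on the ensemble. The dependence on $\varepsilon$ in the first case is optimal, and the dependence on $N$ is optimal up to a square.

\begin{propo}\label{prop:lower}
Let $N=2^T$ for an integer $T\ge1$. Let $\X=\{1,\dots,N-1\}\times\{0,1\}$, $\A=\{1,\dots,N\}$ and $L(a,(j,e))=|\one\{j\ge a\}-e|$. If a fair score with values in $[-1,2]$ satisfies Equation \ref{eq:bayes} for some $\varepsilon\le1/16$, then
\[
m\ge\max\left\{\frac{\log_2N}{12},\ \frac1{6144\,\varepsilon^2}\right\}.
\]
\end{propo}

In this example, $j$ is the level of a hazard, $e$ indicates damage, and $a$ is a warning threshold. Empirical distribution functions converge uniformly, so a nearly optimal threshold can be found from $O(\varepsilon^{-2})$ members for every $N$. The growth with $N$ is therefore a cost of fairness.

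\section{One score for many weight functions}\label{sec:many}

As in \citet{AGZ}, a weight function is a measurable map $w:\X\to[0,1]$. If $w$ is an indicator, then $Pw$ is the forecast probability of an event. Given $N$ weight functions, the obvious approach is to average $N$ weighted scores, but this can dilute the penalty for a single error by a factor of $N$. The next result avoids this dilution.

\begin{theorem}\label{thm:many}
Let $\mathcal W$ be a set of $N$ weight functions, each constant on the cells of a measurable partition of $\X$ into $K$ sets. Let $\eta\in(0,1]$, and put
\[
\Lambda=\log(80K/\eta^2),\qquad\beta=40\eta^{-2}\Lambda\log(50N/\eta^2).
\]
For every $m\ge100\beta^2+2$, there is a fair score $s$ with $m$ members, whose values lie in an interval of length $3\Lambda$, such that
\[
\max_{w\in\mathcal W}\left|\sqrt{Pw}-\sqrt{Qw}\right|\le\sqrt{2D_s(P,Q)}+\eta\qquad\text{for all }P,Q.
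\]
\end{theorem}

The score is a multiple of a fair Gibbs score. The actions are distributions built by repeatedly re-weighting the uniform distribution on the cells, the loss is logarithmic, and the prior favours short sequences of re-weightings. The use of such distributions follows \citet{TTV}. The argument that a penalised minimiser cannot be improved by one further update is adapted from \citet{BGHKN}. Theorem \ref{thm:main} is what makes the resulting score fair.

\begin{remark}
The indicator weights on $\R^d$ studied by \citet{AGZ} correspond to orthants and half-spaces. Any $N$ orthants, or any $N$ half-spaces, generate at most $(N+1)^d$ cells. For fixed $\eta$ and $N\ge2$, the ensemble size is then $O(d^2\log^4N)$, with no assumptions on $P$ or $Q$.
\end{remark}

\begin{remark}
The square roots matter for rare events. If $Qw=p$, $Pw\le p/4$ and $\eta\le\sqrt p/4$, then $D_s(P,Q)\ge p/32$. The Brier score for this event gives a penalty of at most $p^2$.
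\end{remark}

The same construction controls entire weighted scores.

\begin{coro}\label{cor:kernels}
Let $\X$ have $K$ elements, and let $S_{\rho_1},\dots,S_{\rho_J}$ be kernel scores with values in $[0,1]$. There is a fair score $s$, with the ensemble size and range given by Theorem \ref{thm:many} for $N=JK^{2\lceil\eta^{-2}\rceil}$, such that
\[
\max_j\sqrt{D_{\rho_j}(P,Q)}\le\sqrt{8D_s(P,Q)}+4\eta\qquad\text{for all }P,Q.
\]
\end{coro}

For example, on a grid with a fixed number of levels in each of $d$ dimensions, the list may contain a threshold-weighted energy score for every orthant. The ensemble size remains polynomial in $d$ and $1/\eta$.

\section{Compound events in high dimensions}\label{sec:compound}

\subsection{Sensitivity of a scoring rule}

Let $\X=\{0,1\}^d$, where $z_i=1$ means that the $i$th variable exceeds its threshold. For $I\subset\{1,\dots,d\}$, the compound event $A_I=\{z:z_i=1\text{ for all }i\in I\}$ is the joint exceedance of the variables in $I$. Since a score can be multiplied by any constant, we compare scores with values in $[0,1]$.

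\begin{defin}
The \emph{sensitivity} of a scoring rule or an ensemble score with divergence $D$ is
\[
\sens=\inf\left\{D(P,Q):\ |P(A_I)-Q(A_I)|\ge1/2\text{ for some }I\right\}.
\]
\end{defin}

\begin{theorem}\label{thm:sens}
There are absolute constants $c,C>0$ such that the following hold for all $d\ge1$, among scores with values in $[0,1]$.
\begin{itemize}
\item[(i)] Every kernel score has $\sens\le Ce^{-c\sqrt d}$, and some kernel score has $\sens\ge e^{-C\sqrt d}$.
\item[(ii)] Every ensemble score with $m$ members, fair or not, has $\sens\le Cm\exp\{-c(d/m)^{1/3}\}$.
\item[(iii)] Every proper scoring rule has $\sens\le1/d$. For every $m\ge Cd^4$, some strictly fair score with $m$ members has $\sens\ge c/d$.
\end{itemize}
\end{theorem}

The upper bounds apply to scores on $\R^d$, by restricting each coordinate to one value on either side of its threshold. The constructions transfer to $\R^d$ by passing to exceedance indicators, with Remark \ref{rem:strict} restoring strictness.

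\bigskip

Part (i) covers all threshold-weighted and vertically re-scaled kernel scores. It also applies to the average of any list of kernel scores, so a list needs $e^{\Omega(\sqrt d)}$ entries before every large error receives a polynomial penalty from one of them. Part (iii) shows that an ensemble of polynomial size does as well, up to a constant, as any proper scoring rule with access to the whole forecast distribution. By part (ii), a sensitivity that is polynomial in $1/d$ needs at least of order $d/\log^3d$ members.

\bigskip

The exponent $\sqrt d$ in part (i) is known from the communication complexity of set disjointness \citep{Raz,AA}, and from related limits on learning conjunctions with fixed features \citep{KS,KL}. Our proof of the upper bound in part (i) is a version of the argument of \citet{Sher}. Part (ii) combines it with moment matching, in the manner of \citet{LNS}. Separations between fixed and learned features for other probability metrics are given by \citet{DM}.

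\subsection{Comparing forecasts}

The limitation of kernel scores does not depend on how they are normalised. Let $X$ and $X'$ be ensembles of size $m$ drawn from $P$ and $Q$, and let $Y\sim Q$, all independently. A test of equal predictive performance \citep{Dieb} is based on copies of $W=s(X,Y)-s(X',Y)$.

\begin{propo}\label{prop:snr}
Let $d\ge900$ and $k=\lfloor\sqrt d/30\rfloor$, and let $\rho$ be any c.n.d.~kernel on $\{0,1\}^d$. There are distributions $P$ and $Q$ with the same $k$-dimensional margins, and a set $I$, such that $Q(A_I)-P(A_I)\ge3/4$ and, for $s=s_\rho$ and every $m\ge2$,
\[
\E[W]\le32\cdot2^{-k}\sqrt{m\operatorname{Var}(W)}.
\]
\end{propo}

Thus at least $4^k/(1024m)$ independent forecast cases are needed before the expected score difference exceeds one standard error. For the score in Theorem \ref{thm:sens}(iii), $|W|\le1$ and $\E[W]\ge c/d$, so $O(d^2)$ cases suffice.

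\section{Discussion}\label{sec:disc}

Weighted kernel scores work well when the event of interest is specified in advance. We have shown that no kernel can protect all compound events in high dimensions, and that this limitation is not shared by fair scores in general. Every bounded loss yields a fair Gibbs score, and a suitable loss gives the best possible order of sensitivity. These scores differ from kernel scores in that the ensemble determines which features of the outcome are examined.

\bigskip

The results are theoretical. The constants have not been optimised, and the ensemble sizes they give are much larger than those of current operational systems. The members are assumed to be independent. The score in Corollary \ref{cor:finite} is cheap to compute when the actions can be listed, but the score in Theorem \ref{thm:many} involves a sum over infinitely many actions, and we do not claim an efficient algorithm for it.

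\bigskip

Two quantitative gaps remain. At fixed accuracy, the ensemble size needed for $N$ actions is of order between $\log N$ and $\log^2N$. The size needed for optimal sensitivity to compound events is of order between $d/\log^3d$ and $d^4$.

\section*{Appendix}

Throughout, $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\subsection*{Proof of Proposition \ref{prop:tangent}}

Let $H(P)=\E_P[h]$. Taking expectations in Equation \ref{eq:tangent} gives
\[
S(P,Q)=H(P)+\frac{\mathrm d}{\mathrm dt}H(P+t(Q-P))\Big|_{t=0}.
\]
Thus $H_s=H$, and concavity implies $S(P,Q)\ge H(Q)$. Conversely, if $s$ is fair, then $H=\inf_PS(P,\cdot)$ is an infimum of affine functions. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Put $\alpha=100\beta^3/n^2=100n\tau^3$ and $\xi=n\tau^2$. The assumptions give $n\ge100$, $\tau\le1/100$, $\xi\le1/100$ and $\alpha\le\tau$.

For a bounded measurable symmetric kernel $F$ and a finite signed measure $v$, write $F[v]=\iint F\dd v\dd v$. Write $F\preceq F'$ if $F[v]\le F'[v]$ for all $v$. The relation $F\succeq0$ is equivalent to positive definiteness in the usual sense. To see this, write $\mathrm dv=f\dd R$ with $R$ a probability measure and $f$ bounded. For independent $Z_i\sim R$, the sum $\sum_{i,j\le l}f(Z_i)f(Z_j)F(Z_i,Z_j)$ has expectation $l(l-1)F[v]+O(l)$, and we let $l\to\infty$.

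Products and functions of kernels are taken pointwise, and $(f\otimes f)(z,z')=f(z)f(z')$. By the Schur product theorem, $0\preceq F\preceq F'$ and $0\preceq G\preceq G'$ imply $0\preceq FG\preceq F'G'$. All series of kernels below converge uniformly.

For a probability measure $\pi$ on $\A$, define
\[
b=\int u(a,\cdot)\,\pi(\mathrm da),\qquad\kappa=\int u(a,\cdot)\otimes u(a,\cdot)\,\pi(\mathrm da),\qquad V=\kappa-b\otimes b,
\]
and let $g=1/(1-\tau b)$ and $\Gamma=\tau^2V\,(g\otimes g)$. Since $V$ is a covariance, $0\preceq V\preceq\kappa$, $b\otimes b\preceq\kappa$ and $\Gamma\succeq0$. Since $e^{-\tau L}=1-\tau u$,
\begin{equation}\label{eq:two}
\int e^{-\tau L(a,z)}\pi(\mathrm da)=\frac1{g(z)},\qquad\int e^{-\tau L(a,z)-\tau L(a,z')}\pi(\mathrm da)=\frac{1+\Gamma(z,z')}{g(z)g(z')}.
\end{equation}

\begin{lemma}\label{lem:order}
For every $\pi$, and every power series $f(t)=\sum_{i\ge1}c_it^i$ with $0\le c_i\le3^i$,
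\[
\log(1+\Gamma)\succeq\frac{\tau^2}2V-\frac12\sum_{j\ge2}(4\tau^2\kappa)^j,\qquad f(\Gamma)\preceq6\tau^2V+\sum_{j\ge2}(8\tau^2\kappa)^j.
\]
\end{lemma}

\begin{proof}
Let $\zeta=2\tau^2\kappa$ and $g_0=g-1=\sum_{i\ge1}(\tau b)^i$. The Cauchy--Schwarz inequality with weights $2^{-i}$ gives
\[
g_0\otimes g_0\preceq\sum_{i\ge1}2^i\tau^{2i}(b\otimes b)^i\preceq\sum_{i\ge1}\zeta^i.
\]
Also $\frac12-g_0\otimes g_0\preceq g\otimes g\preceq2+2g_0\otimes g_0$, because $p^2/2-q^2\le(p+q)^2\le2p^2+2q^2$ for real $p,q$. Multiplying by $\tau^2V$, and using $2\tau^2V\preceq\zeta$, we obtain
\begin{equation}\label{eq:gamma}
\frac{\tau^2}2V-\frac12\sum_{j\ge2}\zeta^j\preceq\Gamma\preceq2\tau^2V+\sum_{j\ge2}\zeta^j\preceq\sum_{j\ge1}\zeta^j.
\end{equation}
Hence $\Gamma^i\preceq\sum_{j\ge i}\binom{j-1}{i-1}\zeta^j$. For $\lambda\in\{1,3\}$, the binomial theorem then gives
\[
\sum_{i\ge2}\lambda^i\Gamma^i\preceq\sum_{j\ge2}\lambda\{(1+\lambda)^{j-1}-1\}\zeta^j.
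\]
Now combine this and Equation \ref{eq:gamma} with $\log(1+\Gamma)\succeq\Gamma-\sum_{i\ge2}\Gamma^i$ and with $f(\Gamma)\preceq3\Gamma+\sum_{i\ge2}3^i\Gamma^i$.
\end{proof}

\paragraph{Reduction.} We have $H_s=-\Phi-\alpha\Psi$, where
\[
\Phi(P)=\frac1\beta\E_P\log\int e^{-\tau\sum_{i\le n}L(a,X_i)}\omega(\mathrm da),\qquad\Psi(P)=\E_P\frac1{2-\kappa_X(X_{n+1},X_{n+2})}.
\]
Both are polynomials along any segment of probability measures. Fix a point $P$ of such a segment and let $v$ be its direction, so that $v(\X)=0$. Primes on $\Phi$ and $\Psi$ denote derivatives at $P$ in this direction. By Proposition \ref{prop:tangent}, it suffices to show that $\Phi''+\alpha\Psi''\ge0$.

Let $X_1,\dots,X_n\sim P$ be independent, and let $\pi_i\propto\exp\{-\tau\sum_{l\le i}L(\cdot,X_l)\}\,\omega$. A subscript $i$ on $\kappa$, $V$ or $\Gamma$ refers to $\pi_i$. Define the non-negative numbers
\[
q=\E\,V_{n-2}[v],\qquad r=\E\,\frac1{2-\kappa_n}[v]=\sum_{j\ge0}2^{-j-1}\E\,\kappa_n^j[v].
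\]
Since $e^{-\tau}\le\mathrm d\pi_{i+1}/\mathrm d\pi_i\le e^\tau$, we have $\kappa_i\preceq e^\tau\kappa_{i+1}$. A variance is the minimal mean squared deviation from a constant, so also $V_{i+1}\preceq e^\tau V_i$. For $i\in\{n-2,n-1\}$ and $\lambda\in\{4,8\}$, it follows that
\[
\E\sum_{j\ge2}(\lambda\tau^2\kappa_i)^j[v]\le\sum_{j\ge2}2(2\lambda\tau^2e^{2\tau})^j\,2^{-j-1}\E\,\kappa_n^j[v]\le8\lambda^2\tau^4e^{4\tau}r\le8.5\lambda^2\tau^4r.
\]
For these $i$, and $f$ as in Lemma \ref{lem:order}, the lemma therefore gives
\begin{equation}\label{eq:bounds}
\E\log(1+\Gamma_{n-2})[v]\ge\frac{\tau^2}2q-68\tau^4r,\qquad\E\,f(\Gamma_i)[v]\le6.1\tau^2q+544\tau^4r.
\end{equation}

\paragraph{The first term.} Differentiating twice replaces two of the $n$ copies of $P$ by $v$. We apply Equation \ref{eq:two} with $\pi=\pi_{n-2}$. Terms that do not depend on both $z$ and $z'$ vanish because $v(\X)=0$. Hence
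\begin{equation}\label{eq:phi}
\Phi''=\frac{n-1}\tau\,\E\log(1+\Gamma_{n-2})[v]\ge\frac{(n-1)\tau}2q-68n\tau^3r.
\end{equation}

\paragraph{The second term.} Given $\pi$, let $\Pi$ be the law of $\theta=(a_1,\dots,a_J)$, where $J=j$ with probability $2^{-j-1}$ for $j\ge0$, and the actions are drawn independently from $\pi$. Set
\[
\varphi_\theta(z)=\prod_{l\le J}u(a_l,z),\qquad\ell_\theta(z)=\prod_{l\le J}g(z)e^{-\tau L(a_l,z)}.
\]
Then $0\le\varphi_\theta\le1$, $e^{-\tau J}\le\ell_\theta\le e^{\tau J}$, and
\[
\E_\Pi[\varphi_\theta\otimes\varphi_\theta]=\frac1{2-\kappa},\qquad\E_\Pi[\ell_\theta\otimes\ell_\theta\mid J=j]=(1+\Gamma)^j.
\]
By Equation \ref{eq:two}, updating $\pi$ with one further member $z$ multiplies $\Pi$ by the density $\ell_\theta(z)$. Updating it with two members $z,z'$ multiplies $\Pi$ by $\ell_\theta(z)\ell_\theta(z')\{1+\Gamma(z,z')\}^{-J}$.

Let $\Pi_i$ correspond to $\pi_i$. Then $\Psi(P)=\E\,\E_{\Pi_n}[(P\varphi_\theta)^2]$, and $\varphi_\theta$ does not depend on the members. The product rule gives
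\[
\Psi''=2r+4nT_1+n(n-1)T_2,
\]
where
\[
T_1=\E\,\E_{\Pi_{n-1}}[(v\ell_\theta)(P\varphi_\theta)(v\varphi_\theta)],\qquad T_2=\sum_{j\ge0}2^{-j-1}\,\E\,\{M_j(1+\Gamma_{n-2})^{-j}\}[v],
\]
and $M_j=\E_{\Pi_{n-2}}[(P\varphi_\theta)^2\,\ell_\theta\otimes\ell_\theta\mid J=j]$. Under $\Pi_i$, the function $\ell_\theta$ is the one associated with $\pi_i$.

To bound $T_1$, we use
\[
4n|v\ell_\theta||v\varphi_\theta|\le e^{-\tau J}(v\varphi_\theta)^2+4n^2e^{\tau J}(v\ell_\theta)^2.
\]
The first term has expectation at most $r$, since $\mathrm d\Pi_n/\mathrm d\Pi_{n-1}\ge e^{-\tau J}$. For the second, $\E_\Pi[e^{\tau J}\ell_\theta\otimes\ell_\theta]=1/(2-e^\tau-e^\tau\Gamma)$. The constant term of this series in $\Gamma$ vanishes against $v$. The remainder is a series $f_1(\Gamma)$ with coefficients $e^{i\tau}(2-e^\tau)^{-i-1}\le3^i$. Thus
\[
4n|T_1|\le r+4n^2\,\E\,f_1(\Gamma_{n-1})[v].
\]

To bound $T_2$, write $\Gamma=\Gamma_{n-2}$, and note that $0\preceq M_j\preceq(1+\Gamma)^j$. Let $E_j$ and $O_j$ be the even and odd parts of the power series $(1-t)^{-j}$. Both have non-negative coefficients, and $(1+t)^{-j}=E_j-O_j$. Therefore
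\[
M_j(1+\Gamma)^{-j}\succeq-(1+\Gamma)^jO_j(\Gamma)\succeq1-\left(\frac{1+\Gamma}{1-\Gamma}\right)^j.
\]
The last step holds because $(1+t)^jE_j(t)-1$ has non-negative coefficients. Summing with weights $2^{-j-1}$ gives $T_2\ge-\E\,f_2(\Gamma_{n-2})[v]$, where $f_2(t)=2t/(1-3t)$ also has coefficients at most $3^i$. By Equation \ref{eq:bounds},
\begin{equation}\label{eq:psi}
\Psi''\ge r-5n^2(6.1\tau^2q+544\tau^4r)\ge(1-2720\xi^2)r-31n^2\tau^2q.
\end{equation}

\paragraph{Fairness.} Combining Equations \ref{eq:phi} and \ref{eq:psi} with $\alpha=100n\tau^3$ yields
\[
\Phi''+\alpha\Psi''\ge\left(\frac{n-1}2-3100n\xi^2\right)\tau q+\{100(1-2720\xi^2)-68\}\,n\tau^3r.
\]
Since $\xi\le1/100$, the two brackets are at least $0.19n-0.5>0$ and $4.8$. Hence $s$ is fair.

\paragraph{Approximation.} For probability measures $R$ and $R'$, the function $t\mapsto H_\beta(P+t(R-R'))$ has derivative $L(\pi_P,R)-L(\pi_P,R')$ at zero. Its second derivative is $-\beta$ times the variance of a variable in $[-1,1]$, and so lies in $[-\beta,0]$.

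Replace the $n$ point masses in $P_X$ by $P$, one at a time. Each first-order term has mean zero, so $H_\beta(P)-\tau/2\le\E_P[H_\beta(P_X)]\le H_\beta(P)$. As $0\le\alpha\Psi\le\tau$, the first statement in Equation \ref{eq:approx} follows.

The same expansion shows that the term $H_\beta(P_x)$ contributes
\[
H_\beta(P_x)+L(\pi_x,y)-L(\pi_x,P_x)=G_\beta(P_x,y)
\]
to $s(x,y)$, with an error of at most $\tau/2$. Now let $h_2(x)=1/\{2-\kappa_x(x_{n+1},x_{n+2})\}\in[1/2,1]$. Replacing one of the last two members changes $h_2$ by at most $1/2$. Replacing $x_i$ by $y$, for $i\le n$, tilts $\pi_x$ exponentially by a function with values in $[-\tau,\tau]$. Along this tilt, the derivative of $\kappa_x$ is a covariance of absolute value at most $\tau/2$, so $h_2$ changes by at most $\tau/2$. The contribution of $\alpha h_2$ to $s$ is therefore at most $\alpha(2+\beta/2)\le2\tau+50\beta^4/n^2$ in absolute value. This proves the second statement. \qed

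\bigskip

The correction in Equation \ref{eq:h} cannot be omitted. Take $\X=[0,1]$ and two actions of equal prior weight, with losses $z$ and $1-z$. At $P=\delta_{1/2}$ we have $\Gamma=f\otimes f$, where $f(z)=\tanh\{\tau(z-1/2)\}$. For $v=(\delta_0+\delta_1)/2-P$, this gives $\log(1+\Gamma)[v]=\frac12\log\{1-\tanh^4(\tau/2)\}<0$, so $\Phi''<0$ for every $n\ge2$.

\subsection*{Proof of Corollary \ref{cor:finite}}

We have $\beta\ge1/\varepsilon\ge1$ and $n\ge100\beta^2$. Since $0\le\KL(\pi\|\omega)\le\log N$, both $H_\beta(P)-\min_aL(a,P)$ and $G_\beta(P,y)-L(\pi_P,y)$ lie in $[0,\varepsilon/2]$. In Equation \ref{eq:approx}, $\beta/n\le\varepsilon/100$ and $50\beta^4/n^2\le1/200$. Under the second condition on $m$, the last bound improves to $\varepsilon/200$. All claims follow. \qed

\subsection*{Proof of Proposition \ref{prop:lower}}

Let $U_j$ be uniform on $\{(j,0),(j,1)\}$. Every action has expected loss $1/2$ under $U_j$, so $H_s(U_j)\ge1/2-\varepsilon$. Draw $a^*$ uniformly from $\A$ and locate it by bisection. This produces outcomes $z_t=(j_t,\one\{j_t\ge a^*\})$ for $t=1,\dots,T$. Given the earlier outcomes, $j_t$ is determined and $z_t\sim U_{j_t}$. Define
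\[
R_t=\frac{TU_1+\delta_{z_1}+\dots+\delta_{z_t}}{T+t}.
\]
Since $\TV(R_t,R_{t-1})\le1/T$, we have $|S(R_t,z)-S(R_{t-1},z)|\le3m/T$ for every $z$. By fairness,
\begin{align*}
(T+t)H_s(R_t)&=(T+t-1)S(R_t,R_{t-1})+S(R_t,z_t)\\
&\ge(T+t-1)H_s(R_{t-1})+S(R_{t-1},z_t)-3m/T.
\end{align*}
Fairness also gives $\E[S(R_{t-1},z_t)]\ge\E[H_s(U_{j_t})]\ge1/2-\varepsilon$. Summing over $t$ yields $2T\,\E[H_s(R_T)]\ge2T(1/2-\varepsilon)-3m$. However, $L(a^*,R_T)=1/4$, so $H_s(R_T)\le1/4+\varepsilon$. Thus $3m\ge2T(1/4-2\varepsilon)\ge T/4$.

For the second bound, let $P_\pm$ put mass $1/2\pm4\varepsilon$ on $(1,1)$ and the rest on $(1,0)$. Let $g_\pm=S(P_\pm,(1,1))-S(P_\pm,(1,0))$. Then
\[
1/2-\varepsilon\le S(P_\pm,U_1)=H_s(P_\pm)\mp4\varepsilon g_\pm\le1/2-3\varepsilon\mp4\varepsilon g_\pm,
\]
so $g_--g_+\ge1$. The $g_\pm$ are expectations of one function with values in $[-3,3]$, whence $\TV(P_+^{\otimes m},P_-^{\otimes m})\ge1/6$. Bounding $\KL$ by the $\chi^2$ divergence gives $\KL(P_+\|P_-)\le1024\varepsilon^2/3$. Pinsker's inequality now yields $1/36\le512m\varepsilon^2/3$. \qed

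\subsection*{Proof of Theorem \ref{thm:many}}

By passing to cell labels, assume that $\X=\{1,\dots,K\}$. Put $\gamma=\eta^2/80$, $\nu=\lceil4/\eta\rceil$ and $\beta_0=\beta/\Lambda$. Consider the list of $M=N\nu^2\le25N/\eta^2$ positive functions
\[
g=1+(r/t-1)w,\qquad w\in\mathcal W,\quad r,t\in\{1/\nu,2/\nu,\dots,1\}.
\]
Let $\A$ be the set of finite words in the entries of this list, with prior $\omega(a)=\frac12(2M)^{-|a|}$, where $|a|$ is the length of $a$. To the empty word assign the uniform distribution on $\X$, and define recursively
\[
q_{ag}(y)=(1-\gamma)\frac{q_a(y)g(y)}{\sum_zq_a(z)g(z)}+\frac\gamma K.
\]
Then $L(a,y)=-\Lambda^{-1}\log q_a(y)$ lies in $[0,1]$. Let $s$ be $\Lambda$ times the fair Gibbs score for this loss. Let $G=\Lambda G_\beta$, with entropy $H$ and divergence $D$. By Theorem \ref{thm:main}, $s$ is fair, takes values in $[-0.04\Lambda,2.04\Lambda]$, and satisfies
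\begin{equation}\label{eq:close}
H-\frac1{50\beta_0}\le H_s\le H.
\end{equation}

Fix $P$ and $Q$. Let $R=(P+Q)/2$ and $\bar q=\sum_a\pi_R(a)q_a$. If $a\sim\pi_R$, then the law of the word $ag$ has divergence $\KL(\pi_R\|\omega)+\log(2M)$ from $\omega$. We insert this law into Equation \ref{eq:var} at $Q$, drop the term $\gamma/K$ from $q_{ag}$, and apply $\log z\le z-1$ to the normalising sum. This gives
\[
H(Q)\le G(R,Q)-Q\log g+(\bar qg-1)+\lambda,\qquad\lambda=\frac{\log(2M)}{\beta_0}-\log(1-\gamma)\le\frac{\eta^2}{20}.
\]
By concavity of the logarithm, $\log g\ge w\log(r/t)\ge w(1-t/r)$. Hence
\[
D(R,Q)+\lambda\ge(r-t)\left(\frac{Qw}r-\frac{\bar qw}t\right).
\]
Choose $r$ and $t$ to be the smallest grid points with $r\ge\sqrt{Qw}$ and $t\ge\sqrt{\bar qw}$. Then both $r-\sqrt{Qw}$ and $\sqrt{Qw}-Qw/r$ lie in $[0,1/\nu]$, and likewise for $t$. Each factor on the right is thus within $1/\nu$ of $\sqrt{Qw}-\sqrt{\bar qw}$. It follows that
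\[
\left|\sqrt{Qw}-\sqrt{\bar qw}\right|\le1/\nu+\sqrt{D(R,Q)+\lambda}.
\]
The same holds with $P$ in place of $Q$.

Fairness gives $H_s(R)\le S(P,R)=\{H_s(P)+S(P,Q)\}/2$. Together with Equation \ref{eq:close}, this implies
\[
D_s(P,Q)\ge2H_s(R)-H_s(P)-H_s(Q)\ge D(R,P)+D(R,Q)-\frac1{25\beta_0}.
\]
By the triangle inequality and $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$,
\[
\left|\sqrt{Pw}-\sqrt{Qw}\right|\le\frac2\nu+\sqrt{2D_s(P,Q)+4\lambda+\frac2{25\beta_0}}.
\]
Finally, $2/\nu\le\eta/2$ and $4\lambda+2/(25\beta_0)\le\eta^2/5+\eta^2/500\le\eta^2/4$. \qed

\subsection*{Proof of Corollary \ref{cor:kernels}}

Subtracting $\{\rho(z,z)+\rho(z',z')\}/2$ from a kernel leaves Equation \ref{eq:kernel} unchanged. A c.n.d.~kernel that vanishes on the diagonal has the form $\|\phi(z)-\phi(z')\|^2$ for a map $\phi$ into a Hilbert space \citep[Chapter 3]{Berg}. Consequently,
\begin{equation}\label{eq:feature}
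S_\rho(P,y)=\|P\phi-\phi(y)\|^2,\qquad D_\rho(P,Q)=\|P\phi-Q\phi\|^2,
\end{equation}
and the largest value of $S_\rho$ is the squared diameter of $\phi(\X)$.

Let $l=\lceil\eta^{-2}\rceil$. For each of the $J$ kernels, consider the non-zero vectors $\Delta'=l^{-1}\sum_{i\le l}\{\phi(z_i)-\phi(z_i')\}$ with $z_i,z_i'\in\X$. For each one, include in $\mathcal W$ the function $\langle\Delta'/\|\Delta'\|,\phi(\cdot)\rangle$ minus its minimum. This gives at most $JK^{2l}$ weight functions.

Let $\Delta=P\phi-Q\phi$. If $z_i\sim P$ and $z_i'\sim Q$ are independent, then $\E\|\Delta'-\Delta\|^2\le1/l$. Hence some $\Delta'$ is within $\eta$ of $\Delta$. If it is zero, then $\|\Delta\|\le\eta$. Otherwise its weight function satisfies $Pw-Qw\ge\|\Delta\|-2\eta$. The result follows from Theorem \ref{thm:many} and $|Pw-Qw|\le2|\sqrt{Pw}-\sqrt{Qw}|$. \qed

\subsection*{Proof of Theorem \ref{thm:sens} and Proposition \ref{prop:snr}}

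\paragraph{A family of forecasts.} Let $k\ge1$ be an integer and let $p\le1/3$ satisfy $pd\ge300k^2$. Put $a=1/(25k^2)$. Let $t_0>\dots>t_k$ be the extremal points of the Chebyshev polynomial $T_k$, mapped affinely onto $[-1,1-a]$. Lagrange interpolation gives numbers $\lambda_j$, of sign $(-1)^j$, such that $f(1)=\sum_j\lambda_jf(t_j)$ for all polynomials $f$ of degree at most $k$. Applying this to a constant and to the rescaled $T_k$ gives $\sum_j\lambda_j=1$ and
\[
\sum_j|\lambda_j|=T_k\left(\frac{2+a}{2-a}\right)\le T_k(1+2a)\le\cosh(2k\sqrt a)=\cosh(0.4)<1.1.
\]
Let $\lambda_j^\pm$ be the positive and negative parts of $\lambda_j$, and let $Z=\sum_j\lambda_j^+<1.05$. Then
\[
\nu_+=\frac1Z\Big(\delta_1+\sum_j\lambda_j^-\delta_{t_j}\Big),\qquad\nu_-=\frac1Z\sum_j\lambda_j^+\delta_{t_j}
\]
are probability measures. The moments $\psi_j=\int t^j\dd(\nu_+-\nu_-)$ vanish for $j\le k$, and $|\psi_j|\le2$ for all $j$.

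For $\sigma\in\{-1,1\}^d$ and $t\in[-1,1]$, let $P_{\sigma,t}$ have independent coordinates, with $z_i=0$ having probability $p(1-\sigma_it)$. Let $Q_\sigma$ and $P_\sigma$ be its mixtures over $\nu_+$ and $\nu_-$, respectively. They have the same $k$-dimensional margins, since these margins of $P_{\sigma,t}$ are polynomials in $t$ of degree at most $k$.

Let $I_\sigma=\{i:\sigma_i=1\}$, and call $\sigma$ good if $|I_\sigma|\ge d/4$. Since $P_{\sigma,t}(A_{I_\sigma})=\{1-p(1-t)\}^{|I_\sigma|}$, every good $\sigma$ satisfies
\begin{equation}\label{eq:gap}
Q_\sigma(A_{I_\sigma})\ge1/Z\ge0.95,\qquad P_\sigma(A_{I_\sigma})\le e^{-pad/4}\le e^{-3}\le0.05.
\end{equation}
From now on $\sigma$ is uniformly distributed. By Hoeffding's inequality, it is good with probability at least $1-e^{-d/8}\ge1/2$.

Let $\mu=P_{\sigma,0}$, which does not depend on $\sigma$, and let $\gamma^2=p/(1-p)$. Let $\chi_i=(z_i-1+p)/\sqrt{p(1-p)}$. For $T\subset\{1,\dots,d\}$, a subscript $T$ denotes a product over $i\in T$. The functions $\chi_T$ form an orthonormal basis of $L^2(\mu)$, and $\mathrm dP_{\sigma,t}/\mathrm d\mu=\prod_i(1+\gamma t\sigma_i\chi_i)$. Thus
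\begin{equation}\label{eq:fourier}
\frac{\mathrm d(Q_\sigma-P_\sigma)}{\mathrm d\mu}=\sum_{|T|>k}\psi_{|T|}\gamma^{|T|}\sigma_T\chi_T.
\end{equation}

\paragraph{Part (i), upper bound.} We may assume that $k=\lfloor\sqrt d/30\rfloor\ge1$. Take $p=1/3$, so that $\gamma^2=1/2$. Let $\phi$ be as in Equation \ref{eq:feature}, let $B$ be the squared diameter of $\phi(\X)$, and let $\hat\phi(T)=\mu(\phi\chi_T)$. Then $\sum_{T\ne\emptyset}\|\hat\phi(T)\|^2=\mu\|\phi-\mu\phi\|^2\le B/2$. The $\sigma_T$ are orthonormal, so
\[
\E\,D_\rho(P_\sigma,Q_\sigma)=\sum_{|T|>k}\psi_{|T|}^2\,2^{-|T|}\|\hat\phi(T)\|^2\le2^{-k}B.
\]
Hence some good $\sigma$ has $D_\rho(P_\sigma,Q_\sigma)\le2^{1-k}B$. If the score takes values in $[0,1]$, then $B\le1$, and Equation \ref{eq:gap} gives $\sens\le2^{1-k}$.

\paragraph{Proposition \ref{prop:snr}.} Keep this $\sigma$, and choose $z,z'$ with $\|\phi(z)-\phi(z')\|^2=B$. Let
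\[
P=\tfrac78P_\sigma+\tfrac1{16}(\delta_z+\delta_{z'}),\qquad Q=\tfrac78Q_\sigma+\tfrac1{16}(\delta_z+\delta_{z'}).
\]
Their $k$-dimensional margins agree, $Q(A_{I_\sigma})-P(A_{I_\sigma})\ge3/4$, and $\E[W]=D_\rho(P,Q)\le2^{1-k}B$.

Let $\Sigma$ be the covariance operator of $\phi$ under $Q$. The two added atoms show that the variance in the direction $\phi(z)-\phi(z')$ is at least $B/32$. In the orthogonal (Hoeffding) decomposition of $W$, the component belonging to $(X_i',Y)$ is $\frac2m\langle\phi(X_i')-Q\phi,\phi(Y)-Q\phi\rangle$. Summing the variances of these $m$ components gives
\[
\operatorname{Var}(W)\ge\frac4m\operatorname{tr}(\Sigma^2)\ge\frac{B^2}{256m},
\]
which proves the proposition.

\paragraph{Part (i), lower bound.} We use two published results. First, two parties holding subsets of $\{1,\dots,d\}$ can decide whether these are disjoint by exchanging $O(\sqrt d)$ qubits, with error probability at most $1/3$ \citep{AA}. By repetition, $l=O(\sqrt d)$ qubits suffice for error $1/10$. Second, by the Yao--Kremer decomposition, the acceptance probability of an $l$-qubit protocol on inputs $I$ and $z$ equals $\sum_{j\le4^l}a_j(I)b_j(z)$, where the $a_j$ and $b_j$ are complex and of modulus at most one \citep[see][]{BdW}.

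The event $A_I$ occurs exactly when $I$ is disjoint from the zero set of $z$, so such a sum approximates $\one\{z\in A_I\}$ to within $1/10$. The vectors $a(I)$ and $b(z)$ have norm at most $2^l$. If $|P(A_I)-Q(A_I)|\ge1/2$, it follows that $\|Pb-Qb\|\ge0.3\cdot2^{-l}$. The kernel score with $\phi=2^{-l-1}b$ therefore has values in $[0,1]$ and $\sens\ge16^{-l}/50$.

\paragraph{Part (ii).} We may assume that $k=\lfloor(d/m)^{1/3}/170\rfloor\ge1$. Take $p=300k^2/d\le1/3$. Then
\[
\lambda:=2mp\gamma^2d\le3mp^2d=270000\,mk^4/d\le k/16.
\]
Given $\sigma$, draw $Y$ from $Q_\sigma$, the first $j$ members from $P_\sigma$, and the remaining members from $Q_\sigma$, all independently. Let $\mathcal L_j$ be the law of these $m+1$ variables after averaging over $\sigma$. Then
\[
\E\,D_s(P_\sigma,Q_\sigma)=\int s\dd(\mathcal L_m-\mathcal L_0)\le\sum_{j=1}^m\TV(\mathcal L_j,\mathcal L_{j-1}).
\]
Fix $j$. Condition on the $m$ variables other than the $j$th member, and on their mixing parameters $t$. These have the same joint law with $\sigma$ in both experiments. Given the mixing parameters, the $d$ coordinates are independent. The posterior of $\sigma$ is therefore a product measure, and its means $b_1,\dots,b_d$ are independent given the mixing parameters. Under the same conditioning, $\E|b_i|$ is the total variation distance between the laws of the $m$ observed values of coordinate $i$ under $\sigma_i=1$ and $\sigma_i=-1$. Hence $\E b_i^2\le\E|b_i|\le2mp$.

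The two conditional densities of the $j$th member differ by Equation \ref{eq:fourier}, with $b_T$ in place of $\sigma_T$. The squared $L^2(\mu)$ norm of this difference has expectation at most
\[
4\sum_{i>k}\binom di(2mp\gamma^2)^i\le4\sum_{i>k}\frac{\lambda^i}{i!}\le4\cdot16^{-k}e^{16\lambda}\le4\cdot4^{-k}.
\]
Total variation is at most half the $L^2(\mu)$ distance, so $\TV(\mathcal L_j,\mathcal L_{j-1})\le2^{-k}$. Since $D_s\ge-1$, some good $\sigma$ satisfies
\[
D_s(P_\sigma,Q_\sigma)\le2(m2^{-k}+e^{-d/8})\le4m2^{-k}.
\]
Together with Equation \ref{eq:gap}, this proves part (ii).

\paragraph{Part (iii).} Let $Z_1,\dots,Z_d$ be independent fair bits. Let $P_j$ be uniform on the points whose first $j$ coordinates are $Z_1,\dots,Z_j$. Then $|P_j(A_{\{j\}})-P_{j-1}(A_{\{j\}})|=1/2$, and $P_{j-1}$ is the conditional mean of $P_j$ given $Z_1,\dots,Z_{j-1}$. Therefore
\[
d\cdot\sens\le\sum_{j=1}^d\E\,D(P_{j-1},P_j)=H(P_0)-\E\,H(P_d)\le1.
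\]

For the construction, apply Theorem \ref{thm:many} to the indicators of the events $A_I$, with $N=K=2^d$ and $\eta=1/8$. Then $\Lambda=O(d)$ and $\beta=O(d^2)$, so $O(d^4)$ members suffice. If $|P(A_I)-Q(A_I)|\ge1/2$, then the square roots of these probabilities differ by at least $1/4$, and so $D_s(P,Q)\ge1/128$. Shift $s$ and divide it by $3\Lambda$, so that its values lie in $[0,1]$. Then average it with $s_\rho$ for $\rho(z,z')=\one\{z\ne z'\}$, which is strictly fair and, by the triangle inequality, takes values in $[0,1]$. The resulting score is strictly fair and has $\sens\ge1/(768\Lambda)\ge c/d$. \qed

\end{document}
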